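\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{fact}[proposition]{Fact}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\SB}{\mathfrak{S}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\BB}{\mathrm{B}}
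\newcommand{\Imp}{\mathrm{Imp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\fuse}{\circledast}
\newcommand{\lact}{\triangleright}
\newcommand{\ract}{\triangleleft}

\title{Fusion of spinors on loop space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ludewig proved that the loop space of an oriented Riemannian manifold of dimension at least five carries a spinor bundle with a fusion product exactly when the manifold is string.
We give a short proof that uses no bundle 2-gerbes and no model of the string group.
Existence is reduced to vector bundles over a 4-connected base, where all obstructions vanish for elementary reasons.
For the converse, the fusion product yields cohomology classes of degrees one and three on the frame bundle, and a single Hopf bundle in Fock space shows that they restrict to generators on the fibres.
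\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

If $X$ is a spin manifold, the obstruction to a spinor bundle on its free loop space $LX$ is the transgression of $\frac12p_1(X)$ \cite{Killingback,McLaughlin}.
Transgression loses information, so such a bundle may exist although $X$ is not string.
Stolz and Teichner \cite{ST} proposed that what is missing is a \emph{fusion product}: an associative family of isomorphisms
\[
\Upsilon:\SB_{\gamma_2\fuse\gamma_3}\boxtimes_{\A_{\gamma_2}}\SB_{\gamma_1\fuse\gamma_2}\longrightarrow\SB_{\gamma_1\fuse\gamma_3},
\]
where the $\gamma_i$ are paths with common end points, $\gamma_i\fuse\gamma_j$ is the loop formed by two of them, and $\boxtimes$ is Connes fusion over a Clifford von Neumann algebra.
Kristel and Waldorf \cite{KW1,KW2} constructed such a product on string manifolds.
Ludewig \cite[Thm.~B]{Ludewig} gave another construction and proved the converse.

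We reprove Ludewig's theorem, with his definitions.
They make sense for any oriented Euclidean vector bundle in place of $TX$, and this freedom is what makes the proof short.

\begin{theoremA}
Let $E$ be an oriented Euclidean vector bundle of rank $d\geq5$ over a manifold $X$.
There is a spinor bundle for $E$ over $LX$ with a fusion product if and only if $E$ is string.
\end{theoremA}

The case $E=TX$ is the theorem of \cite{Ludewig}.
We also recover its refinement: if $E$ is string, then every spinor bundle admits a fusion product after twisting by a super line bundle (Corollary~\ref{CorTwist}).

\paragraph{Existence of the fusion product.}
Spinor bundles and fusion products pull back along smooth maps.
Since $B\mathrm{String}(d)$ is 4-connected, every string bundle is pulled back from a 4-connected manifold $B$.
The loop space of $B$ is 3-connected, and so are the spaces $PB^{[k]}$ of $k$ paths with common end points.
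The spinor bundle then exists because $H^3(LB;\Z)=0$, and a continuous family $\Upsilon$ exists because $H^2(PB^{[3]};\Z)=0$.
The failure of $\Upsilon$ to be associative has a logarithm because $PB^{[4]}$ is simply connected, and a partition of unity removes it.
No obstruction class has to be identified.

\paragraph{Necessity of the string condition.}
Comparing a spinor bundle with Fock space gives a graded circle bundle on the loop space of the frame bundle, and $\Upsilon$ gives this circle bundle a product.
Its parity determines a spin structure $Q$.
The product makes it an ordinary bundle gerbe on $Q$, whose class restricts to a generator on the fibre. This forces $\frac12p_1$ to vanish.

\paragraph{Relation to earlier work.}
The proof in \cite{Ludewig} constructs three (super) bundle 2-gerbes and two isomorphisms between them, and checks all their coherence conditions.
The construction in \cite{KW2} starts from the equivalence between string structures and fusion spin structures on loop space, due to Waldorf \cite{Waldorf16} (see also Kottke and Melrose \cite{KM}), and from the fusion product on the implementer extension \cite{KW1}.
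None of these results is used here, and neither is the theorem that the implementer extension is basic.
From \cite{Ludewig} we take only definitions.
Besides textbook topology and the formal properties of Connes fusion, we cite two facts about free fermions, Facts~\ref{FactImp} and~\ref{FactStandard}. Both are already needed to formulate the theorem.

The main simplification is the passage to a 4-connected base, which we have not seen applied to this problem.
The other ideas have precedents.
Obtaining a spin structure from a fusion-compatible parity is due to Stolz and Teichner \cite[Thm.~9]{ST}.
Reading a circle bundle with fusion as a gerbe on the spin frame bundle is the regression construction of Waldorf and of Kottke and Melrose; the latter use its class in the same way as we do, following Redden's description of string structures \cite{Redden}.
Formula \eqref{EqFusionFormula} is essentially the fusion of implementers of \cite{KW1,Ludewig}, and the averaging formula \eqref{EqAverage} is Murray's \cite{Murray}.

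\paragraph{Conventions.}
Manifolds are finite-dimensional and second countable. Unitaries carry the strong topology, and automorphism groups of von Neumann algebras the u-topology.
We fix $d\geq5$ and put $G=\Spin(d)$. Then $G$ is 2-connected with $\pi_3(G)\cong H^3(G;\Z)\cong\Z$, and $\frac12p_1$ generates $H^4(BG;\Z)$.
We call $E$ \emph{string} if it has a spin structure with $\frac12p_1=0$.
This is the condition for a string structure to exist, also in the sense used in \cite{Ludewig}; see \cite[Thm.~1.1.3]{Waldorf13}.

\setcounter{section}{-1}
\section{Preliminaries on Clifford algebras}

\subsection{Fock space and implementers}

Let $S^1=\R/2\pi\Z$, let $\mathbb S$ be the M\"obius bundle, and let $H_0=L^2(S^1,\mathbb S\otimes\C^d)$.
We view the elements of $H_0$ as antiperiodic functions $\R\to\C^d$, with pointwise complex conjugation.
Let $L\subset H_0$ be the closed span of the functions $e^{int}u$ with $n\in\{\frac12,\frac32,\dots\}$ and $u\in\C^d$, so that $H_0=L\oplus\overline L$.
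The Fock space $\F$ is the completed exterior algebra of $L$, graded by parity, with vacuum vector $\Omega$.
The formulas
\[
\pi(v)\xi=\sqrt2\,v\wedge\xi,\qquad \pi(\overline v)=-\pi(v)^*\qquad(v\in L)
\]
define an irreducible representation of the Clifford algebra $\Cl(H_0)$ on $\F$.

The smooth loop group $L\SO(d)$ acts on $H_0$ pointwise.
An \emph{implementer} of $q\in L\SO(d)$ is a homogeneous unitary $W$ of $\F$ with
$W\pi(v)=(-1)^{|W|}\pi(qv)W$ for all $v\in H_0$.
Write $\Imp_q$ for the set of these.

\begin{fact}[{\cite[Ch.~12]{PS}, \cite[Ch.~3]{PR}, \cite[\S3]{KW1}}]\label{FactImp}
Every $q\in L\SO(d)$ has an implementer. It is unique up to a phase and can locally be chosen to depend continuously on $q$.
Thus the sets $\Imp_q$ form a locally trivial central extension $\Imp$ of $L\SO(d)$ by $\U(1)$, on which the parity is locally constant.
\end{fact}

All we need to know about the topology of $\Imp$ is contained in one computation.
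Give $\R^4\subset\R^d$ a complex structure $I$ by identifying it with $\C^2$.
For a complex line $\ell\in\C P^1=S^2$, let $r_\ell(t)\in\SO(d)$ be $e^{tI}$ on $\ell$ and the identity on $\ell^\perp$.

\begin{lemma}\label{LemHopf}
The implementers of the loop $r_\ell$ are odd. The circle bundle $\ell\mapsto\Imp_{r_\ell}$ over $S^2$ has Chern number $\pm1$.
\end{lemma}

\begin{proof}
For $0\neq u\in\ell$, put $z=u-iIu\in\C^d$ and $w=e^{it/2}z\in L$.
The matrix $r_\ell(t)$ multiplies $z$ by $e^{it}$, multiplies $\overline z$ by $e^{-it}$, and fixes the vectors orthogonal to both. Hence
\[
r_\ell\overline L=(\overline L\ominus\C\overline w)\oplus\C w .
\]
The vectors of $\F$ killed by $\pi(r_\ell\overline L)$ are therefore the multiples of $w\in\Lambda^1L$.
Since $\pi(\overline L)$ kills $\Omega$, every $W\in\Imp_{r_\ell}$ satisfies $W\Omega\in\C w$.
So $W$ is odd, and $W\mapsto W\Omega$ identifies our circle bundle with the unit vectors in the line bundle $\ell\mapsto\C w$.
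As $u\mapsto w$ is complex linear, this is the tautological bundle of $\C P^1$.
\end{proof}

\subsection{The standard bimodule and Connes fusion}

Let $V_0\subset H_0$ consist of the sections supported on the half circle $[0,\pi]$, and let $A=\pi(V_0)''$.
The reflection $(\sigma v)(t)=\pm v(-t)$ exchanges $V_0$ and $V_0^\perp$.

\begin{fact}[{\cite[\S4 and App.~B]{KW1}, after \cite{Wassermann}}]\label{FactStandard}
The vector $\Omega$ is cyclic and separating for $A$. For one of the two signs of $\sigma$, its modular conjugation $J$ satisfies
\[
J\pi(v)^*J\,\xi=(-1)^{|\xi|}\pi(i\sigma v)\xi\qquad(v\in V_0,\ \xi\in\F\text{ homogeneous}).
\]
\end{fact}

This is the usual formula $J=k^{-1}\Lambda_{\Gamma\sigma}$, with $k$ the Klein transformation and $\Gamma$ complex conjugation, written out on generators.
As in \cite{Ludewig}, we fix this sign of $\sigma$.
With the actions $a\lact\xi\ract b=aJb^*J\xi$, Fock space is then the standard bimodule $L^2(A)$.

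We recall Connes fusion; see \cite[\S IX.3]{Takesaki} and \cite{Brouwer}, and \cite[App.~A]{Ludewig} for the sign conventions.
Let $M$ and $M'$ be super bimodules, with a super von Neumann algebra $D$ acting on $M$ from the right and on $M'$ from the left.
Then $M\boxtimes_DM'$ is the Hilbert space generated by tensors $x\otimes\xi$, where $x:L^2(D)\to M$ is bounded and right $D$-linear and $\xi\in M'$, with
$\langle x\otimes\xi,y\otimes\eta\rangle=\langle\xi,x^*y\lact\eta\rangle$.

A homogeneous unitary $U$ between bimodules is an \emph{intertwiner along} a pair $(\alpha,\beta)$ of algebra isomorphisms if
$U(a\lact\xi\ract b)=(-1)^{|U||a|}\alpha(a)\lact U\xi\ract\beta(b)$.
If $U$ intertwines along $(\alpha,\beta)$ and $U'$ along $(\beta,\kappa)$, then
\[
(U\boxtimes U')(x\otimes\xi)=(-1)^{|U'||x|}\,Ux\,L^2(\beta)^*\otimes U'\xi
\]
is an intertwiner along $(\alpha,\kappa)$, of parity $|U|+|U'|$.
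Here $L^2(\beta)$ is the canonical unitary induced by $\beta$; it depends continuously on $\beta$ \cite[Prop.~3.5]{Haagerup}.
Fusion of intertwiners respects composition up to the Koszul sign. For even intertwiners it also commutes with the associator of $\boxtimes$, which we suppress.

The unit isomorphism $\chi:\F\boxtimes_A\F\to\F$, $x\otimes\xi\mapsto x\xi$, is an even unitary bimodule map, and
\begin{equation}\label{EqChi}
\chi(\chi\boxtimes1)=\chi(1\boxtimes\chi).
\end{equation}
If $W,W'$ are intertwiners $\F\to\F$ along $(\alpha,\beta)$ and $(\beta,\kappa)$, then evaluation on $x\otimes\xi$ gives
\begin{equation}\label{EqFusionFormula}
\chi(W\boxtimes W')\chi^{-1}=W\,L^2(\beta)^*\,W'.
\end{equation}

\section{The spinor bundle on loop space}

For a manifold $M$, let $LM=C^\infty(S^1,M)$.
Let $PM$ be the space of smooth paths $[0,\pi]\to M$ that are \emph{flat}, meaning that all derivatives vanish at both ends.
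Let $PM^{[k]}$ be the space of $k$-tuples of such paths with the same initial point and the same final point.
All these spaces carry the $C^\infty$ topology.
For $(\gamma_1,\gamma_2)\in PM^{[2]}$, the loop $\gamma_1\fuse\gamma_2$ equals $\gamma_2(t)$ on $[0,\pi]$ and $\gamma_1(2\pi-t)$ on $[\pi,2\pi]$.

If $Q\to X$ is a principal bundle with connected structure group, then $LQ\to LX$ and $PQ^{[k]}\to PX^{[k]}$ have continuous sections near every point.
Indeed, a single loop or tuple lifts because the group is connected.
Parallel transport along short geodesics carries this lift to all nearby loops or tuples, and preserves flatness and common end points.

Now let $E\to X$ be an oriented Euclidean vector bundle of rank $d$, with oriented orthonormal frame bundle $\SO(E)$.
A \emph{frame} over a loop or path in $X$ is a lift to $L\SO(E)$ or $P\SO(E)$.
For $\gamma\in LX$, put $H_\gamma=L^2(S^1,\mathbb S\otimes\gamma^*E^{\C})$.
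A frame $g$ over $\gamma$ gives an isomorphism $g:H_0\to H_\gamma$, and hence a completion $\CC_\gamma\cong\BB(\F)$ of $\Cl(H_\gamma)$.
By Fact~\ref{FactImp}, this completion does not depend on $g$, and the $\CC_\gamma$ form a bundle $\CC$ of super von Neumann algebras.

\begin{definition}
A \emph{spinor bundle} for $E$ is a bundle $\SB$ of super Hilbert spaces over $LX$ whose fibres $\SB_\gamma$ are irreducible super $\CC_\gamma$-modules, and which is locally trivial as a bundle of modules.
\end{definition}

For a frame $g$ over $\gamma$, let $N_g$ be the set of homogeneous unitaries $U:\F\to\SB_\gamma$ with
\begin{equation}\label{EqN}
U\pi(v)\xi=(-1)^{|U|}(gv)\cdot U\xi\qquad(v\in H_0,\ \xi\in\F).
\end{equation}
By irreducibility, $N_g$ is a $\U(1)$-torsor. Its elements have a common parity $\varepsilon(g)\in\Z_2$.
The map $\U(\F)\to\Aut(\BB(\F))$ has local sections, so local triviality of $\SB$ amounts to the statement that $U\in N_g$ can locally be chosen to depend continuously on $g$.
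Thus $N$ is a principal $\U(1)$-bundle over $L\SO(E)$, and $\varepsilon$ is locally constant.
From the definitions,
\begin{equation}\label{EqEquivariance}
N_{gq}=U\cdot\Imp_q\qquad(U\in N_g,\ q\in L\SO(d)).
\end{equation}

\section{The fusion product}

\subsection{Spinors as bimodules}

For $\gamma\in PX$, put $V_\gamma=L^2([0,\pi],\gamma^*E^\C)$.
A frame $g$ over $\gamma$ identifies $V_0$ with $V_\gamma$. This gives a completion $\A_\gamma$ of $\Cl(V_\gamma)$ and an isomorphism $\Cl_g:A\to\A_\gamma$.
A change of frame $q\in P\SO(d)$ acts on $\Cl(V_0)$ by conjugation with an implementer of the contractible loop $q\fuse q$.
So by Fact~\ref{FactImp} it extends to an automorphism $\Cl_q$ of $A$, continuously in $q$, and the $\A_\gamma$ form a well-defined bundle over $PX$.

Let $\SB$ be a spinor bundle and $(\gamma_1,\gamma_2)\in PX^{[2]}$.
Extension by zero and the reflection $\sigma$ give $H_{\gamma_1\fuse\gamma_2}=V_{\gamma_2}\oplus\sigma V_{\gamma_1}$.
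For $\xi\in\SB_{\gamma_1\fuse\gamma_2}$, put
\[
v\lact\xi=v\cdot\xi\quad(v\in V_{\gamma_2}),\qquad
\xi\ract w=(-1)^{|\xi|}(i\sigma w)\cdot\xi\quad(w\in V_{\gamma_1}).
\]

\begin{lemma}\label{LemBimodule}
These formulas make $\SB_{\gamma_1\fuse\gamma_2}$ a super $\A_{\gamma_2}$-$\A_{\gamma_1}$-bimodule.
If $(g_1,g_2)\in P\SO(E)^{[2]}$ lifts $(\gamma_1,\gamma_2)$, then $N_{g_1\fuse g_2}$ is the set of intertwiners $\F\to\SB_{\gamma_1\fuse\gamma_2}$ along $(\Cl_{g_2},\Cl_{g_1})$.
\end{lemma}

\begin{proof}
Let $U$ be a homogeneous unitary. It intertwines the left actions of the generators if and only if \eqref{EqN} holds for $v\in V_0$.
By Fact~\ref{FactStandard}, it intertwines the right actions of the generators if and only if \eqref{EqN} holds for $v\in\sigma V_0$.
Since $H_0=V_0\oplus\sigma V_0$, the two conditions together say that $U\in N_{g_1\fuse g_2}$.
Transporting the actions of $A$ on $\F$ along one such $U$ shows that the actions extend normally to $\A_{\gamma_2}$ and $\A_{\gamma_1}$.
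By normality, it suffices to test the intertwining condition on generators.
\end{proof}

\subsection{Fusion products in frames}

Over $PX^{[k]}$ we abbreviate $\SB_{ij}=\SB_{\gamma_i\fuse\gamma_j}$, and we omit the middle algebra from $\boxtimes$.
Given $(g_1,g_2,g_3)\in P\SO(E)^{[3]}$, $U\in N_{g_2\fuse g_3}$ and $U'\in N_{g_1\fuse g_2}$, define
\[
U*U'=(U\boxtimes U')\chi^{-1}:\F\longrightarrow\SB_{23}\boxtimes\SB_{12}.
\]
This is an intertwiner along $(\Cl_{g_3},\Cl_{g_1})$, of parity $|U|+|U'|$.

The spaces $\SB_{23}\boxtimes\SB_{12}$ form a bundle over $PX^{[3]}$, in which $U*U'$ is continuous whenever the $g_i$, $U$ and $U'$ are.
This is the bundle structure of \cite[App.~B.3]{Ludewig}.
To see that it is well defined, replace $g_i$ by $g_iq_i$.
By \eqref{EqEquivariance}, $U$ and $U'$ are replaced by $UW$ and $U'W'$, where $W$ and $W'$ implement $q_2\fuse q_3$ and $q_1\fuse q_2$.
By \eqref{EqFusionFormula}, $U*U'$ is then multiplied on the right by $\pm W L^2(\Cl_{q_2})^*W'$, which is continuous.

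\begin{definition}
A \emph{product} on $\SB$ is an even unitary isomorphism $\Upsilon:\SB_{23}\boxtimes\SB_{12}\to\SB_{13}$ of bimodule bundles over $PX^{[3]}$.
It is a \emph{fusion product} if
\[
\Upsilon_{124}(\Upsilon_{234}\boxtimes1)=\Upsilon_{134}(1\boxtimes\Upsilon_{123})
\]
over $PX^{[4]}$, where $\Upsilon_{ijk}$ is the value of $\Upsilon$ at $(\gamma_i,\gamma_j,\gamma_k)$.
\end{definition}

\begin{lemma}\label{LemMu}
Let $\Upsilon$ be a product on $\SB$, and put $\mu(U,U')=\Upsilon\circ(U*U')$.
\begin{enumerate}
\item[(a)] $\mu$ is a continuous map $N_{g_2\fuse g_3}\times N_{g_1\fuse g_2}\to N_{g_1\fuse g_3}$, equivariant for $\U(1)$ in each variable, and
\begin{equation}\label{EqParity}
\varepsilon(g_1\fuse g_3)=\varepsilon(g_2\fuse g_3)+\varepsilon(g_1\fuse g_2).
\end{equation}
\item[(b)] If $(g_1,\dots,g_4)\in P\SO(E)^{[4]}$ and the elements $U_{ij}\in N_{g_i\fuse g_j}$ are even, then there is a unitary $\Phi$ with
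\begin{align*}
\mu(\mu(U_{34},U_{23}),U_{12})&=\Upsilon_{124}(\Upsilon_{234}\boxtimes1)\,\Phi,\\
\mu(U_{34},\mu(U_{23},U_{12}))&=\Upsilon_{134}(1\boxtimes\Upsilon_{123})\,\Phi.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\mu(U,U')$ is an intertwiner along $(\Cl_{g_3},\Cl_{g_1})$ of parity $|U|+|U'|$. So (a) follows from Lemma~\ref{LemBimodule} and the definition of the bundle structure.
By functoriality of $\boxtimes$, the first identity in (b) holds with $\Phi=(U_{34}\boxtimes U_{23}\boxtimes U_{12})(\chi^{-1}\boxtimes1)\chi^{-1}$.
The second holds with $1\boxtimes\chi^{-1}$ in place of $\chi^{-1}\boxtimes1$. The two unitaries agree by \eqref{EqChi}.
\end{proof}

\section{The string condition}

Theorem~A is the conjunction of Propositions~\ref{PropExistence} and~\ref{PropNecessity} below.

\subsection{Fusion over a 4-connected base}

\begin{lemma}\label{LemConnected}
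Let $B\subset\R^n$ be open and 4-connected. Then $LB$ and the spaces $PB^{[k]}$ are 3-connected, metrizable and locally contractible.
\end{lemma}

\begin{proof}
Let $K$ be the circle, or the graph with two vertices joined by $k$ edges, respectively.
The space $Z$ in question is the open subset $Z_0\cap C(K,B)$ of the Fr\'echet space $Z_0=L\R^n$ or $Z_0=(P\R^n)^{[k]}$. This gives the last two properties.

Let $f:S^j\to Z$ be continuous, $0\leq j\leq3$.
The complex $D^{j+1}\times K$ has dimension at most 5 and $B$ is 4-connected, so $f$ extends to a map $D^{j+1}\to C(K,B)$.
As $Z_0$ is dense in $C(K,\R^n)$, a partition of unity on $D^{j+1}$ gives uniform approximations of this extension by continuous maps $D^{j+1}\to Z_0$.
A close enough approximation takes values in $Z$, and its restriction to $S^j$ is linearly homotopic to $f$ within $Z$.
Hence $f$ is null-homotopic.
\end{proof}

\begin{proposition}\label{PropConnected}
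Let $B\subset\R^n$ be open and 4-connected. Every oriented Euclidean vector bundle $E$ of rank $d$ over $B$ has a spinor bundle with a fusion product.
\end{proposition}

\begin{proof}
By Lemma~\ref{LemConnected}, the integral cohomology of $LB$ and of $PB^{[k]}$ vanishes in degrees $1,2,3$, and it agrees with \v{C}ech cohomology.

\emph{Step 1: The spinor bundle.}
Since $H^2(B;\Z_2)=0$, the bundle $E$ has a spin structure $Q$.
Pull $\Imp$ back to a central extension $\widetilde{LG}$ of $LG$.
As $LG$ is connected, $\widetilde{LG}$ acts on $\F$ by even operators.
The obstruction to lifting the structure group of $LQ\to LB$ to $\widetilde{LG}$ lies in
$\check H^2(LB;\underline{\U(1)})\cong H^3(LB;\Z)=0$.
Choose a lift and let $\SB$ be the associated bundle with fibre $\F$.
If $\tilde g$ is a point of the lift over the frame $g$, put $(gv)\cdot[\tilde g,\xi]=[\tilde g,\pi(v)\xi]$.
This is well defined by the implementer relation.
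It makes $\SB$ a spinor bundle with $\varepsilon(g)=0$ for every frame $g$ that comes from $LQ$.

Below we only use tuples of frames that come from $PQ^{[k]}$. Then all elements $U_{ij}\in N_{g_i\fuse g_j}$ are even.

\emph{Step 2: A product.}
Locally on $PB^{[3]}$, choose frames and elements $U_{ij}$ continuously.
Then $U_{13}(U_{23}*U_{12})^{-1}$ is a continuous family of even unitary bimodule isomorphisms $\SB_{23}\boxtimes\SB_{12}\to\SB_{13}$.
By Lemma~\ref{LemBimodule}, such isomorphisms are unique up to a phase.
They therefore form a principal $\U(1)$-bundle over $PB^{[3]}$.
Since $H^2(PB^{[3]};\Z)=0$, it has a continuous section $\Upsilon$, which is a product on $\SB$.

\emph{Step 3: Associativity.}
For a function $a$ on $PB^{[k]}$ with values in an abelian group, write
\[
\delta a(\gamma_1,\dots,\gamma_{k+1})=\sum_{i}(-1)^{i-1}a(\gamma_1,\dots,\widehat{\gamma_i},\dots,\gamma_{k+1}).
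\]
Given a tuple of paths, choose frames and elements $U_{ij}$ for all $i<j$, and define phases $u_{ijk}$ by $\mu(U_{jk},U_{ij})=u_{ijk}U_{ik}$.
Lemma~\ref{LemMu}(b) gives
\begin{equation}\label{EqDefect}
\Upsilon_{124}(\Upsilon_{234}\boxtimes1)=c\cdot\Upsilon_{134}(1\boxtimes\Upsilon_{123}),
\qquad c=u_{234}\,u_{134}^{-1}\,u_{124}\,u_{123}^{-1}.
\end{equation}
The first equation shows that $c:PB^{[4]}\to\U(1)$ is independent of the choices.
The second shows that $c$ is continuous. Applied to the five faces of a 5-tuple, it also shows that $\delta c=1$.

As $PB^{[4]}$ is simply connected, $c=e^{2\pi ia}$ for a continuous real function $a$.
Then $\delta a$ is an integer-valued continuous function on the connected space $PB^{[5]}$, hence a constant $m$.
The constant function $m$ on $PB^{[4]}$ also has $\delta m=m$, because the sum has five terms.
Replacing $a$ by $a-m$, we may assume that $\delta a=0$.

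The end point map $PB\to B\times B$ has local sections: move the ends of a given path with a flat cut-off function.
Choose such sections $s_\nu$ over an open cover of $B\times B$, and a subordinate partition of unity $\rho_\nu$. Put
\begin{equation}\label{EqAverage}
b(\gamma_1,\gamma_2,\gamma_3)=\sum_\nu\rho_\nu(e)\,a\bigl(s_\nu(e),\gamma_1,\gamma_2,\gamma_3\bigr),
\end{equation}
where $e\in B\times B$ is the common pair of end points.
The identities $\delta a(s_\nu(e),\gamma_1,\dots,\gamma_4)=0$ give $\delta b=a$.
Replacing $\Upsilon$ by $e^{-2\pi ib}\Upsilon$ multiplies $c$ by $e^{-2\pi i\delta b}=c^{-1}$.
So $e^{-2\pi ib}\Upsilon$ is a fusion product.
\end{proof}

\subsection{Existence of fusion products}

\begin{proposition}\label{PropExistence}
If $E\to X$ is string, then it has a spinor bundle with a fusion product.
\end{proposition}

\begin{proof}
Let $Z$ be the homotopy fibre of $\frac12p_1:BG\to K(\Z,4)$.
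Since $BG$ is 3-connected and this map is an isomorphism on $\pi_4$, the space $Z$ is 4-connected.
Its homotopy groups are finitely generated, hence so are its homology groups. We may therefore replace $Z$ by a CW complex with finite skeleta \cite[Prop.~4C.1]{Hatcher}.

As $E$ is string, its classifying map lifts to $Z$.
By cellular approximation, the lift can be deformed into the $m$-skeleton, where $m=\max(\dim X,5)$.
This skeleton is a 4-connected finite complex.
It is homotopy equivalent to a finite simplicial complex \cite[Thm.~2C.5]{Hatcher}, and thus to an open regular neighbourhood $B$ of that complex in some $\R^n$.
Pull the universal bundle back to $B$, and smooth both this bundle and the map $X\to B$.
We obtain a smooth oriented Euclidean bundle $E'\to B$, a smooth map $f:X\to B$, and a smooth orientation-preserving isometry $E\cong f^*E'$.

Composition with $f$ gives continuous maps $LX\to LB$ and $PX\to PB$ that commute with $\fuse$.
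The objects $H_\gamma$, $\CC_\gamma$, $\A_\gamma$ and the frames over $\gamma$ depend only on the bundle $\gamma^*E\cong(f\circ\gamma)^*E'$.
Hence the spinor bundle and fusion product for $E'$ from Proposition~\ref{PropConnected} pull back to a spinor bundle and fusion product for $E$.
\end{proof}

\begin{corollary}\label{CorTwist}
If $E$ is string and $\SB$ is any spinor bundle for $E$, then there is a super line bundle $\T$ over $LX$ such that $\SB\otimes\T$ has a fusion product.
\end{corollary}

\begin{proof}
Let $\SB'$ be a spinor bundle with a fusion product, and $N'$ its circle bundle.
Let $\T_\gamma$ be the super line spanned by the maps $U'U^{-1}:\SB_\gamma\to\SB'_\gamma$, where $U\in N_g$ and $U'\in N'_g$ for a frame $g$ over $\gamma$.
By \eqref{EqEquivariance} it does not depend on $g$, and local choices of $U$ and $U'$ make $\T$ a line bundle.
By \eqref{EqN}, the map $\xi\otimes\Psi\mapsto(-1)^{|\xi||\Psi|}\Psi\xi$ is an even isomorphism of module bundles $\SB\otimes\T\to\SB'$.
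\end{proof}

\subsection{Necessity of the string condition}

\begin{proposition}\label{PropNecessity}
If $E\to X$ has a spinor bundle $\SB$ with a fusion product, then $E$ is string.
\end{proposition}

\begin{proof}
We may assume that $X$ is connected. Fix $p\in\SO(E)$, and write $p$ also for the constant path and the constant loop at $p$.

\emph{Step 1: A spin structure.}
Since $\varepsilon$ is locally constant, its restriction to loops based at $p$ defines a function $h:\pi_1(\SO(E),p)\to\Z_2$.
For flat paths $g,g'$ from $p$ to $p$, equation \eqref{EqParity} for the triple $(p,g,g')$ reads
\[
h([g'])=h([g'][g]^{-1})+h([g]).
\]
So $h$ is a homomorphism. In particular, $\varepsilon(p)=0$.
By \eqref{EqEquivariance} and Lemma~\ref{LemHopf}, $h$ takes the value $1$ on the loop $p\,r_\ell$, which lies in a fibre of $\SO(E)$.
The double cover $Q\to\SO(E)$ defined by $\ker h$ is therefore non-trivial on the fibres. That is, $Q$ is a spin structure \cite[Ch.~II, \S1]{LM}.

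\emph{Step 2: A gerbe on $Q$.}
Fix $\tilde p\in Q$ over $p$, and let $Y\subset PQ$ consist of the paths starting at $\tilde p$.
Since $Q$ is connected, the end point map $Y\to Q$ is surjective, and it has local sections.
Pull $N$ back to $Y^{[2]}=Y\times_QY$ along the map that sends $(g_1,g_2)$ to the image of $g_1\fuse g_2$ in $L\SO(E)$.
These loops represent elements of $\ker h$, so the pullback is even.
By Lemma~\ref{LemMu}, $\mu$ is an associative product on it.
Thus $(Y,N,\mu)$ is a bundle gerbe over $Q$ \cite{Murray}.

Let $\eta\in H^3(Q;\Z)\cong\check H^2(Q;\underline{\U(1)})$ be its Dixmier--Douady class.
Explicitly, choose local sections $s_i$ of $Y$ and sections $U_{ij}$ of $(s_i,s_j)^*N$ over a good cover; then $\eta$ is represented by the cocycle $\mu(U_{jk},U_{ij})/U_{ik}$.
We use two standard properties of this class. It is natural under pullback.
Also, if the base is the union of two open sets with sections $s_-$ and $s_+$, then it is, up to sign, the Mayer--Vietoris image of the first Chern class of $(s_-,s_+)^*N$.
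(The sections trivialize the gerbe over the two sets, and the trivializations differ by this bundle on the overlap.)

\emph{Step 3: The restriction of $\eta$ to a fibre.}
Fix $\ell_0\in S^2$. The loops $q_\ell=r_\ell r_{\ell_0}^{-1}$ are based at $1$, and $q_{\ell_0}$ is constant.
As $S^2$ is connected, they lift to a continuous family of loops $\tilde q_\ell$ in $G$ based at $1$.
View $S^3$ as the suspension of $S^2$, with coordinates $(\ell,\theta)\in S^2\times[0,2\pi]$, and define
\[
f:S^3\longrightarrow\tilde p\,G\subset Q,\qquad f(\ell,\theta)=\tilde p\,\tilde q_\ell(\theta).
\]
Let $\beta:[0,\pi]\to[0,1]$ be a flat path from $0$ to $1$.
Over the open sets $\{\theta<2\pi\}$ and $\{\theta>0\}$, the pullback $f^*Y$ has the sections
\[
s_+(\ell,\theta)(t)=\tilde p\,\tilde q_\ell\bigl(\theta\beta(t)\bigr),\qquad
s_-(\ell,\theta)(t)=\tilde p\,\tilde q_\ell\bigl(2\pi-(2\pi-\theta)\beta(t)\bigr).
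\]
The overlap retracts onto the equator $\{\theta=\pi\}$.
There $s_-\fuse s_+$ is the loop $\tilde p\,\tilde q_\ell$, reparametrized by a fixed smooth map $S^1\to S^1$ of degree one.
Since this map is homotopic to the identity, $(s_-,s_+)^*N$ restricts on the equator to a bundle isomorphic to $\ell\mapsto N_{pq_\ell}$.
By \eqref{EqEquivariance},
\[
N_{pq_\ell}=U_0\cdot\Imp_{r_\ell}\cdot W_0^{-1}\qquad\text{for fixed }U_0\in N_p,\ W_0\in\Imp_{r_{\ell_0}}.
\]
By Lemma~\ref{LemHopf}, this bundle has Chern number $\pm1$. So $f^*\eta$ generates $H^3(S^3;\Z)$.
As $f$ factors through the fibre $\tilde p\,G$, the restriction of $\eta$ to that fibre generates $H^3(G;\Z)\cong\Z$.

\emph{Step 4: Conclusion.}
Since $G$ is 2-connected, the Serre spectral sequence of $Q\to X$ gives an exact sequence
\[
H^3(Q;\Z)\longrightarrow H^3(G;\Z)\xrightarrow{\ \tau\ }H^4(X;\Z).
\]
For the universal bundle, $\tau$ is an isomorphism onto $H^4(BG;\Z)$. By naturality, $\tau$ sends a generator to $\pm\frac12p_1(Q)$.
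By Step~3, the first map is onto. Hence $\frac12p_1(Q)=0$.
\end{proof}

\begin{remark}
Theorem~A, like Theorem~B of \cite{Ludewig}, concerns continuous fusion products.
In \cite{Ludewig}, smooth fusion products are also defined, by means of a smooth structure on the circle bundle of even unitary isomorphisms $\SB_{23}\boxtimes\SB_{12}\to\SB_{13}$.
For this structure, the function $c$ of \eqref{EqDefect} is smooth whenever the product is.
We have not reconstructed that smooth structure. Granting it, every fusion product $\Upsilon$ can be made smooth as follows.
Using a smooth partition of unity on $PX^{[3]}$, approximate $\Upsilon$ by a smooth section $e^{2\pi ib}\Upsilon$, with $b$ continuous and real.
Then $c=e^{2\pi i\delta b}$, so $\delta b$ is smooth.
Formula \eqref{EqAverage}, applied to $a=\delta b$ with smooth $s_\nu$ and $\rho_\nu$, gives a smooth $b'$ with $\delta b'=\delta b$.
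The product $e^{2\pi i(b-b')}\Upsilon$ is smooth and associative.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Brouwer} R.~M.~Brouwer, \emph{A bicategorical approach to Morita equivalence for von Neumann algebras}, J. Math. Phys. \textbf{44} (2003), 2206--2214.

\bibitem{Haagerup} U.~Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. \textbf{37} (1975), 271--283.

\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Killingback} T.~P.~Killingback, \emph{World-sheet anomalies and loop geometry}, Nuclear Phys. B \textbf{288} (1987), 578--588.

\bibitem{KM} C.~Kottke and R.~Melrose, \emph{Equivalence of string and fusion loop-spin structures}, arXiv:1309.0210.

\bibitem{KW1} P.~Kristel and K.~Waldorf, \emph{Fusion of implementers for spinors on the circle}, Adv. Math. \textbf{402} (2022); arXiv:1905.00222.

\bibitem{KW2} P.~Kristel and K.~Waldorf, \emph{Connes fusion of spinors on loop space}, Compos. Math. \textbf{160} (2024); arXiv:2012.08142.

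\bibitem{LM} H.~B.~Lawson and M.-L.~Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.

\bibitem{Ludewig} M.~Ludewig, \emph{The spinor bundle on loop space}, arXiv:2305.12521.

\bibitem{McLaughlin} D.~A.~McLaughlin, \emph{Orientation and string structures on loop space}, Pacific J. Math. \textbf{155} (1992), 143--156.

\bibitem{Murray} M.~K.~Murray, \emph{Bundle gerbes}, J. London Math. Soc. (2) \textbf{54} (1996), 403--416.

\bibitem{PR} R.~J.~Plymen and P.~L.~Robinson, \emph{Spinors in Hilbert Space}, Cambridge University Press, 1994.

\bibitem{PS} A.~Pressley and G.~Segal, \emph{Loop Groups}, Oxford University Press, 1986.

\bibitem{Redden} C.~Redden, \emph{String structures and canonical 3-forms}, Pacific J. Math. \textbf{249} (2011), 447--484.

\bibitem{ST} S.~Stolz and P.~Teichner, \emph{The spinor bundle on loop space}, preprint, 2005.

\bibitem{Takesaki} M.~Takesaki, \emph{Theory of Operator Algebras II}, Springer, 2003.

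\bibitem{Waldorf13} K.~Waldorf, \emph{String connections and Chern--Simons theory}, Trans. Amer. Math. Soc. \textbf{365} (2013), 4393--4432.

\bibitem{Waldorf16} K.~Waldorf, \emph{Spin structures on loop spaces that characterize string manifolds}, Algebr. Geom. Topol. \textbf{16} (2016), 675--709.

\bibitem{Wassermann} A.~Wassermann, \emph{Operator algebras and conformal field theory III}, Invent. Math. \textbf{133} (1998), 467--538.

\end{thebibliography}

\end{document}
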